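\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\plim}{\xrightarrow{\mathcal P}}
\newcommand{\dlim}{\xrightarrow{\mathcal L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the null limit of the self-weighted empirical likelihood change point test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the empirical likelihood ratio test of Akashi, Dette and Liu for a change in the coefficients of an autoregression whose innovations need not have moments. We give a short and self-contained derivation of its limit distribution under the null hypothesis. An elementary inequality places the likelihood ratio between two increasing functions of a sum of squares, simultaneously for all parameters and all candidate change points. Monotonicity then reduces the problem to linear least squares. The proof uses neither Lagrange multipliers nor any preliminary result on the estimator, whose rate of convergence comes out as a by-product. It also shows that the mixing condition and the higher moment conditions of the original theorem can be dropped.
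\end{abstract}

\section{Introduction}

Empirical likelihood, which goes back to \citet{owen1988} and was developed for estimating equations by \citet{qinlawless}, provides likelihood ratio tests without a parametric model. Several authors have applied it to structural breaks at an unknown time. For example, \citet{guay} and \citet{hall} gave generalized empirical likelihood counterparts of moment-based tests such as those of \citet{andrews}, and \citet{gamage} treated autoregressions with finite fourth moments. For heavy-tailed autoregressions, \citet{adl}, henceforth ADL, built a test from the signs of the residuals and the self-weights of \citet{ling}. Their main result, Theorem 3.2, gives its null limit as a functional of Brownian motion.\footnote{All numbering and all comments refer to the arXiv version of December 2016. We have not consulted the journal version.}

The proof of ADL is the only one that we know. It follows the route of \citet{neweysmith} and \citet{parente}. One bounds the Lagrange multipliers, proves consistency of the estimator, derives its rate, compares the saddle points of two criteria, and solves a block linear system for the estimator and the multipliers. A uniform law of large numbers and a stochastic equicontinuity bound are used without proof. The remainder is estimated at a fixed break fraction, although the theorem needs it to be small uniformly.

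Our aim is to replace this chain by two short lemmas, both proved in full. The first is a deterministic two-sided bound for the empirical likelihood ratio. A change of the parameter can only flip the signs of the moment vectors, so the constants in this bound are the same on the whole parameter space. We may therefore minimize a sum of squares in place of the likelihood ratio, without knowing where the minimizer lies. The second lemma linearizes the partial sums near the true parameter, and monotonicity along rays excludes all other parameters. What remains is an orthogonal projection. Every step is uniform in the change point.

The ingredients have precedents. Lemma \ref{lem:el} is a form of the Newton decrement bounds for self-concordant functions [see \citet{nesterov}, Section 4.1], which \citet{owen2013} used for computing empirical likelihood. Its proof uses Euclidean likelihood weights [see \citet{owen1991}], and an asymptotic counterpart at a fixed parameter is in \citet{hjort}. The invariance of the second moments under sign flips is noted by ADL in the proof of their Lemma 5.2. The monotonicity arguments are classical in robust and quantile regression [see \citet{jureckova}, \citet{koenkerzhao} and \citet{koul}], and a sequential linearization like Lemma \ref{lem:lin} underlies the test of \citet{qu}. The contribution here is the global comparison, which makes the separate analysis of the estimator and the multipliers unnecessary.

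Section \ref{sec2} recalls the model and the statistic, Section \ref{sec3} states the results, and Section \ref{sec4} contains the proofs. The test itself is unchanged, so we refer to ADL for simulations and for its behavior under alternatives.

\section{The empirical likelihood change point test}\label{sec2}

We write $\plim$ and $\dlim$ for convergence in probability and in law, a prime for transposition, $\|\cdot\|$ for the Euclidean or Frobenius norm, $I$ for the identity matrix and $\I$ for an indicator.

Under the null hypothesis $H_0$ of no change, the data $y_{1-p},\dots,y_n$ come from a strictly stationary solution of
\begin{equation}\label{model}
y_t=X_{t-1}'\beta_0+e_t,\qquad X_{t-1}=(y_{t-1},\dots,y_{t-p})',\qquad t\in\Z,
\end{equation}
where the $e_t$ are i.i.d.\ with distribution function $F$. Given Borel functions $w:\R^p\to(0,\infty)$ and $\varphi:\R^p\to\R^q$, where $q\ge0$, put $m=p+q$ and
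\[
a^*(x)=w(x)\,(x',\varphi(x)')',\qquad
g_t(\beta)=\Big\{\frac12-\I(y_t\le X_{t-1}'\beta)\Big\}a^*(X_{t-1}).
\]
For $x_1,\dots,x_N\in\R^m$, call a probability vector $(v_1,\dots,v_N)$ \emph{admissible} if $\sum_t v_tx_t=0$, and let
\[
\ell(x_1,\dots,x_N)=-\log\sup\Big\{\prod_{t=1}^N Nv_t: v\text{ admissible}\Big\},
\]
with $\ell=\infty$ if there is no admissible vector. For a split after time $k$ and a parameter space $\B\subset\R^p$, define
\[
l_{n,k}(\beta)=\ell\big(g_1(\beta),\dots,g_k(\beta)\big)+\ell\big(g_{k+1}(\beta),\dots,g_n(\beta)\big),
\qquad P_{n,k}=\min_{\beta\in\B}l_{n,k}(\beta).
\]
The minimum is attained because $l_{n,k}$ takes finitely many values, and $\hat\beta_{n,k}$ denotes a minimizer. Fix $0<r_1<r_2<1$ and a weight function $h$. The test statistic is
\begin{equation}\label{stat}
\tilde T_n=2\max_{k\in K_n}h(k/n)P_{n,k},\qquad K_n=\{k\in\Z:r_1n\le k\le r_2n\}.
\end{equation}

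\begin{remark}
Our $l_{n,k}(\beta)$ is $l_{n,k}(\beta,\beta)$ in ADL. Their displayed definition of $P_{n,k}$ has the opposite sign. This is a misprint, since that quantity is nonpositive, while their proof and their limit concern the minimum above. Stationarity is implicit in their assumptions and is used in their proof through the ergodic theorem.
\end{remark}

\section{Main results}\label{sec3}

We work under three conditions on the model.

\begin{assumption}\label{ass1}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item $\beta_0=(\beta_1,\dots,\beta_p)'$ is an interior point of the Borel set $\B$.
\item The polynomial $1-\beta_1z-\dots-\beta_pz^p$ has no zero in the closed unit disc.
\item $F(0)=1/2$, and the derivative $f(0):=F'(0)$ exists and is positive.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass2}
$\E\big[\|a^*(X_0)\|^2+\|a^*(X_0)\|\,\|X_0\|\big]<\infty$.
\end{assumption}

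\begin{assumption}\label{ass3}
$\Omega:=\frac14\E[a^*(X_0)a^*(X_0)']$ is positive definite.
\end{assumption}

Each condition follows from the assumption with the same number in ADL. For the second, note that theirs gives $\E[(w+w^2)\|a\|^2]<\infty$, where $a=a^*/w$ satisfies $\|a(x)\|\ge\|x\|$. We need neither compactness of $\B$ nor their Assumption 3.4, which asks for strong mixing and a moment of order above two.

At the start of Section \ref{sec4} we check that $\beta\mapsto\E g_1(\beta)$ has the derivative $G=-f(0)\E[a^*(X_0)X_0']$ at $\beta_0$, and that $G$ has rank $p$. Define
\[
Q=I-\Omega^{-1/2}G(G'\Omega^{-1}G)^{-1}G'\Omega^{-1/2},\qquad
W_n(r)=\frac1{\sqrt n}\sum_{t=1}^{\lfloor rn\rfloor}\Omega^{-1/2}g_t(\beta_0),
\]
and, for a function $z:[0,1]\to\R^m$,
\[
\Phi_r(z)=\frac{\|z(r)-rz(1)\|^2}{r(1-r)}+z(1)'Qz(1).
\]

\begin{theorem}\label{thm1}
Under $H_0$ and Assumptions \ref{ass1}--\ref{ass3}, as $n\to\infty$,
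\begin{equation}\label{expansion}
\max_{k\in K_n}\big|2P_{n,k}-\Phi_{k/n}(W_n)\big|\plim0.
\end{equation}
Moreover, $\max_{k\in K_n}\|\hat\beta_{n,k}-\beta_0\|=O_p(n^{-1/2})$.
\end{theorem}

The last assertion is a uniform version of Theorem 3.1 of ADL. To pass from the grid in \eqref{stat} to an interval, we need a condition on the weight function.

\begin{assumption}\label{ass4}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item $h$ is bounded.
\item For every $r\in[r_1,r_2]$, every $\delta>0$ and all large $n$, some $k\in K_n$ satisfies $|k/n-r|<\delta$ and $h(k/n)>h(r)-\delta$.
\end{enumerate}
\end{assumption}

Part (ii) holds for every continuous $h$, and more generally for every lower semicontinuous $h$. The next result is the main theorem of ADL.

\begin{theorem}\label{thm2}
Under $H_0$ and Assumptions \ref{ass1}--\ref{ass4}, as $n\to\infty$,
\begin{equation}\label{limit}
\tilde T_n\dlim T:=\sup_{r_1\le r\le r_2}h(r)\Big\{\frac{\|B(r)-rB(1)\|^2}{r(1-r)}+B(1)'QB(1)\Big\},
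\end{equation}
where $B$ is a standard Brownian motion in $\R^m$.
\end{theorem}

\begin{remark}\label{rem:h}
ADL state only part (i) of Assumption \ref{ass4}, but their last step needs (ii). For instance, the indicator of the irrationals gives $\tilde T_n=0$ and $T>0$ almost surely. Nothing is lost by adding (ii): \emph{for bounded $h\ge0$, it is necessary for \eqref{limit}}. Under (i) alone, $\tilde T_n$ is still approximated in law by the right-hand side of \eqref{limit} with $r$ restricted to the points $k/n$, $k\in K_n$; see \eqref{merge}. This is the variable that ADL simulate to obtain critical values.
\end{remark}

\section{Proofs}\label{sec4}

Throughout, $H_0$ and Assumptions \ref{ass1}--\ref{ass3} are in force, sums over $t$ start at $1$ unless stated otherwise, and $C$ is a constant that may change from line to line. The probability space is taken to be complete, so that the suprema below are measurable. We begin with three routine facts.

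\medskip\noindent\emph{Ergodicity.}
The companion matrix $\Gamma$ of \eqref{model} satisfies $\Gamma^j\to0$, so $\Gamma^jX_{t-j}\plim0$ by stationarity. Hence $X_t=\sum_{j\ge0}\Gamma^j(e_{t-j},0,\dots,0)'$, the series converging in probability. Thus $\{X_t\}$ is ergodic and adapted to $\mathcal F_t=\sigma(e_s:s\le t)$. By the ergodic theorem, if $\zeta(X_0)$ is integrable, then almost surely $n^{-1}\sum_{t\le rn}\zeta(X_{t-1})\to r\,\E\zeta(X_0)$, uniformly for bounded $r\ge0$.

\medskip\noindent\emph{The matrix $G$.}
By Assumption \ref{ass1}(iii),
\begin{equation}\label{F}
F(s)=\tfrac12+s\{f(0)+\rho(s)\},\qquad \rho\text{ bounded},\quad \lim_{s\to0}\rho(s)=\rho(0)=0.
\end{equation}
Dominated convergence gives $\E g_1(\beta_0+u)=Gu+o(\|u\|)$. The first $p$ rows of $-G$ form the matrix $f(0)\E[w(X_0)X_0X_0']$. Its smallest eigenvalue $\kappa$ is positive, because $w>0$ and, by Assumption \ref{ass3}, $X_0$ is not concentrated on a proper subspace. So $D:=\Omega^{-1/2}G$ has rank $p$, and $Q=I-D(D'D)^{-1}D'$ is the projection onto the orthogonal complement of its range.

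\medskip\noindent\emph{The invariance principle.}
For $u\in\R^p$ put
\[
x_t(u)=n^{-1/2}\Omega^{-1/2}g_t(\beta_0+u/\sqrt n),\qquad W_n(r,u)=\sum_{t\le rn}x_t(u),
\]
so that $W_n(r,0)=W_n(r)$. Since $x_t(u)=\pm x_t(0)$, the left-hand sides in
\begin{equation}\label{second}
\sum_{t\le rn}x_t(u)x_t(u)'\plim rI,\qquad \E\max_{t\le rn}\|x_t(u)\|^2\to0
\end{equation}
\emph{do not depend on $u$}. Both limits hold uniformly for bounded $r$. The first is the ergodic theorem. For the second, $\zeta=n\|x_1(0)\|^2$ is integrable and free of $n$, and the expectation is at most $\delta+r\,\E[\zeta\,\I(\zeta>\delta n)]$ for each $\delta>0$.

The martingale functional central limit theorem says that the partial sum process of any array of martingale differences in $\R^m$ satisfying \eqref{second} for all $r>0$ converges in law, in the Skorokhod space, to standard Brownian motion [see \citet{whitt}, Theorem 2.1(i)]. As $F(0)=1/2$, it applies to $x_t(0)$, and
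\begin{equation}\label{fclt}
W_n\dlim B\quad\text{on }[0,1].
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}

The first of the two lemmas is deterministic.

\begin{lemma}\label{lem:el}
Let $x_1,\dots,x_N\in\R^m$ be such that $V=\sum_tx_tx_t'$ is invertible. Put $S=\sum_tx_t$ and $\sigma=S'V^{-1}S$, and let $b\ge\max_t|x_t'V^{-1}S|$. Then
\[
\frac{\sigma}{1+b}\le2\ell(x_1,\dots,x_N)\le\frac{\sigma}{1-b},
\]
where the upper bound requires $b<1$.
\end{lemma}

\begin{proof}
The numbers $c_t=x_t'V^{-1}S$ satisfy $\sum_tc_tx_t=S$ and $\sum_tc_t=\sum_tc_t^2=\sigma$. The logarithmic series gives $\log(1+s)\ge s-s^2/\{2(1-|s|)\}$ for $|s|<1$. Hence
\begin{equation}\label{log}
\sum_t\log(1+\tau c_t)\ge\tau\sigma-\frac{\tau^2\sigma}{2(1-|\tau|b)}\qquad\text{if }|\tau|b<1.
\end{equation}

Take $\tau=1/(1+b)$, for which the right-hand side is $\tau\sigma/2$. Every admissible $v$ satisfies $\sum_tv_t(1+\tau c_t)=1$. The inequality of arithmetic and geometric means therefore gives $\prod_tNv_t\le\prod_t(1+\tau c_t)^{-1}\le e^{-\tau\sigma/2}$, which is the lower bound.

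If $b<1$, then $v_t=(1-c_t)/(N-\sigma)$ is admissible. By \eqref{log} with $\tau=-1$,
\[
\sum_t\log(Nv_t)=-N\log\Big(1-\frac\sigma N\Big)+\sum_t\log(1-c_t)\ge\sigma-\sigma-\frac{\sigma}{2(1-b)}.
\]
This is the upper bound.
\end{proof}

\begin{lemma}\label{lem:lin}
For every $M>0$,
\[
\Delta_n(M):=\sup_{0\le r\le1,\ \|u\|\le M}\|W_n(r,u)-W_n(r)-rDu\|\plim0.
\]
\end{lemma}

\begin{proof}
Let $Y_t\in[0,\infty)^{2p}$ list the positive parts and then the negative parts of the coordinates of $X_{t-1}$. Then $X_{t-1}'u=Y_t'\nu$ for $\nu=(u',-u')'$. Let $d_t\ge0$ be the positive part, or the negative part, of a fixed coordinate of $a^*(X_{t-1})$. For $\nu\in\R^{2p}$ put
\[
H_n(r,\nu)=\frac1{\sqrt n}\sum_{t\le rn}d_t\big\{\I(e_t\le Y_t'\nu/\sqrt n)-\I(e_t\le0)\big\},\qquad \mu=f(0)\E[d_1Y_1].
\]
Each coordinate of $\Omega^{1/2}\{W_n(r,u)-W_n(r)-rDu\}$ is a difference of two expressions of the form $H_n(r,\nu)-r\mu'\nu$. So it suffices to show that $R_n(\nu):=\sup_{r\le1}|H_n(r,\nu)-r\mu'\nu|$ is $o_p(1)$ uniformly on $[-M,M]^{2p}$.

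First fix $\nu$. By \eqref{F}, conditioning the $t$th summand of $H_n(r,\nu)$ on $\mathcal F_{t-1}$ produces
\[
\frac{f(0)}n\sum_{t\le rn}d_tY_t'\nu+\frac1n\sum_{t\le rn}d_tY_t'\nu\,\rho(Y_t'\nu/\sqrt n).
\]
The first term tends to $r\mu'\nu$ uniformly in $r$. The second is bounded, for all $r\le 1$, by a variable with mean $\E|d_1Y_1'\nu\,\rho(Y_1'\nu/\sqrt n)|$. What is left of $H_n(r,\nu)$ is a martingale whose variance at $r=1$ is at most $\E[d_1^2|F(Y_1'\nu/\sqrt n)-\frac12|]$. Both expectations tend to zero by Assumption \ref{ass2} and dominated convergence. Doob's maximal inequality now gives $R_n(\nu)\plim0$.

Next, $H_n(r,\nu)$ is nondecreasing in each coordinate of $\nu$. Round $\nu$ down and up to points $\underline\nu,\overline\nu$ of the lattice $\delta\Z^{2p}$. Then
\[
R_n(\nu)\le R_n(\underline\nu)+R_n(\overline\nu)+C\delta .
\]
Only finitely many lattice points occur, and $\delta>0$ is arbitrary.
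\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $k\in K_n$ write $r=k/n$, and let $S_1=W_n(r,u)$ and $S_2=W_n(1,u)-W_n(r,u)$ be the sums over the two blocks. Define $A_k(u)\ge0$ by
\begin{equation}\label{anova}
A_k(u)^2=\frac{\|S_1\|^2}{r}+\frac{\|S_2\|^2}{1-r}
=\frac{\|W_n(r,u)-rW_n(1,u)\|^2}{r(1-r)}+\|W_n(1,u)\|^2 .
\end{equation}
Let $\alpha_k$ be the minimum of $A_k$ over $U_n=\sqrt n(\B-\beta_0)$.

\medskip\noindent\emph{Step 1: comparison with the sum of squares.}
Let $V_1$ and $V_2$ be the sums of $x_t(u)x_t(u)'$ over $t\le k$ and over $k<t\le n$. By \eqref{second}, with probability tending to one these matrices are invertible for all $k\in K_n$, and
\[
\varepsilon_n:=\max_{k\in K_n}\Big\{\|rV_1^{-1}-I\|+\|(1-r)V_2^{-1}-I\|+\max_{j=1,2}\,\max_{t\le n}\|V_j^{-1}x_t(u)\|\Big\}\plim0 .
\]
The variable $\varepsilon_n$ does not depend on $u$. We work on the event $\varepsilon_n\le1/2$. By \eqref{anova},
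\[
\|S_j\|\le A_k(u),\qquad \big|S_1'V_1^{-1}S_1+S_2'V_2^{-1}S_2-A_k(u)^2\big|\le\varepsilon_nA_k(u)^2 .
\]
The function $\ell$ is unchanged when all its arguments are multiplied by one invertible matrix. So Lemma \ref{lem:el}, applied to each block with $b=\varepsilon_nA_k(u)$, gives for all $k\in K_n$ and all $u\in\R^p$
\begin{equation}\label{sandwich}
\psi_-(A_k(u))\le2\,l_{n,k}(\beta_0+u/\sqrt n)\le\psi_+(A_k(u)),\qquad
\psi_\pm(s)=\frac{(1\pm\varepsilon_n)s^2}{1\mp\varepsilon_ns},
\end{equation}
where $\psi_+(s)=\infty$ if $\varepsilon_ns\ge1$. Both functions $\psi_\pm$ are nondecreasing on $[0,\infty)$. Minimizing over $U_n$, we obtain
\begin{equation}\label{minsandwich}
\psi_-(\alpha_k)\le2P_{n,k}\le\psi_+(\alpha_k).
\end{equation}

\medskip\noindent\emph{Step 2: minimization of the sum of squares.}
By Lemma \ref{lem:lin}, $\Delta_n(M_n)\plim0$ if $M_n\to\infty$ slowly enough. The expression \eqref{anova} is a squared seminorm of $W_n(\cdot,u)$, and its first term on the right ignores a linear drift. The triangle inequality therefore gives, uniformly in $k\in K_n$ and $\|u\|\le M_n$,
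\begin{equation}\label{near}
A_k(u)=\Big\{\frac{\|W_n(r)-rW_n(1)\|^2}{r(1-r)}+\|W_n(1)+Du\|^2\Big\}^{1/2}+o_p(1).
\end{equation}
By least squares, the term in braces has minimum $\Phi_r(W_n)$. For every $k$ it is attained at $u_n=-(D'D)^{-1}D'W_n(1)$. By \eqref{fclt}, both $u_n$ and $\max_k\Phi_{k/n}(W_n)$ are $O_p(1)$. In particular, $u_n\in U_n$ and $\|u_n\|\le M_n$ with probability tending to one.

For the other values of $u$, write $u=s\xi$ with $\|\xi\|=1$ and $s\ge M_n$. Each summand in
\[
-(\xi',0_q')\,\Omega^{1/2}W_n(1,s\xi)=\frac1{\sqrt n}\sum_{t\le n}w(X_{t-1})\,X_{t-1}'\xi\,\Big\{\I\big(e_t\le sX_{t-1}'\xi/\sqrt n\big)-\frac12\Big\}
\]
is nondecreasing in $s$, whatever the sign of $X_{t-1}'\xi$. At $s=M_n$ the left-hand side is at least $\kappa M_n-C\|W_n(1)\|-C\Delta_n(M_n)$. For every $s$ it is at most $C\|W_n(1,s\xi)\|\le CA_k(s\xi)$. Hence
\begin{equation}\label{far}
\min_{k\in K_n}\ \inf_{\|u\|\ge M_n}A_k(u)\plim\infty .
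\end{equation}
By \eqref{near} and \eqref{far}, $\alpha_k=\Phi_{k/n}(W_n)^{1/2}+o_p(1)$ uniformly in $k$. Thus $\max_k\alpha_k=O_p(1)$, and \eqref{minsandwich} proves \eqref{expansion}.

\medskip
For the last assertion, let $\hat u_k=\sqrt n(\hat\beta_{n,k}-\beta_0)$. Since $\psi_-(s)\ge s^2/(2+s)$, \eqref{sandwich} and \eqref{expansion} give $\max_kA_k(\hat u_k)=O_p(1)$. By \eqref{far}, $P(\max_k\|\hat u_k\|\ge M_n)\to0$. As $M_n$ may diverge arbitrarily slowly, $\max_k\|\hat u_k\|=O_p(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Put $\Psi_n(z)=\max_{k\in K_n}h(k/n)\Phi_{k/n}(z)$. Since $h$ is bounded, \eqref{expansion} gives $\tilde T_n=\Psi_n(W_n)+o_p(1)$. By \eqref{fclt}, Skorokhod's representation theorem and the continuity of $B$, there are copies $W_n^*$ of $W_n$ that converge uniformly to $B$ almost surely. Then $\Psi_n(W_n^*)-\Psi_n(B)\to0$ almost surely. Consequently, for every bounded $h$,
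\begin{equation}\label{merge}
\E\chi(\tilde T_n)-\E\chi(\Psi_n(B))\to0
\end{equation}
whenever $\chi$ is bounded on $[-\infty,\infty]$ and Lipschitz on $\R$.

Clearly $\Psi_n(B)\le T$. The function $r\mapsto\Phi_r(B)$ is continuous and nonnegative, so Assumption \ref{ass4}(ii) yields $\liminf_n\Psi_n(B)\ge h(r)\Phi_r(B)$ for all $r\in[r_1,r_2]$. Hence $\Psi_n(B)\to T$ almost surely, and \eqref{limit} follows from \eqref{merge}. \qed

\subsection{Proof of the necessity in Remark \ref{rem:h}}

This argument is not needed for the theorems. Let $h\ge0$ be bounded, and suppose that Assumption \ref{ass4}(ii) fails for $r_0$ and $\delta$. Along a subsequence, $h(k/n)\le h(r_0)-\delta$ for all $k\in K_n$ with $|k/n-r_0|<\delta$. In particular, $h(r_0)\ge\delta$. Put
\[
\Lambda(r)=\max\{0,1-|r-r_0|/\delta\},\qquad z(r)=\{r(1-r)\Lambda(r)\}^{1/2}(1,0,\dots,0)',
\]
so that $\Phi_r(z)=\Lambda(r)$. Brownian motion lies in any given uniform neighborhood of $z$ with positive probability. So, with positive probability, $h(r)|\Phi_r(B)-\Lambda(r)|\le\delta/3$ on $[r_1,r_2]$. On this event $T\ge h(r_0)-\delta/3$, while $\Psi_n(B)\le h(r_0)-2\delta/3$ along the subsequence. Since $\Psi_n(B)\le T$ always, $\E\arctan\Psi_n(B)$ does not tend to $\E\arctan T$. By \eqref{merge}, \eqref{limit} fails. \qed

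\end{document}
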